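\documentclass[journal]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\BB}{\mathbf{B}}
\newcommand{\Qv}{\mathbf{Q}}
\newcommand{\Wv}{\mathbf{W}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\ut}{\mathrm{ut}}
\newcommand{\dg}{\mathrm{d}}

\title{Universal Graph Compression:\\
A Short Proof for Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks with community structure are commonly described by the stochastic block model (SBM). Bhatt, Wang, Wang, and Wang showed that such graphs can be compressed to their entropy, to first order and without knowledge of the parameters, by cutting the adjacency matrix into small submatrices and passing them to a Krichevsky--Trofimov (KT) coder. This paper gives a short proof of their theorem, for the same compressor and the same range of edge probabilities and submatrix sizes. We fix the community labels and bound the conditional laws of the submatrices by a common weight function of small total mass. The multinomial theorem then gives a length bound for each individual graph, and universality follows by taking its expectation. One calculation covers dense and sparse graphs and both the KT and Laplace coders. It uses no exchangeability, asymptotic independence, entropy expansion, or Stirling approximation.
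\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{ocial}, biological, and web data are often stored as large graphs, and the law that generated such a graph is rarely known. One would therefore like a \emph{universal} compressor: a single code whose expected length matches the entropy under every law in a family. For graphs whose vertices form clusters, the standard family is the stochastic block model.

Bhatt, Wang, Wang, and Wang~\cite{BWWW} found a polynomial-time compressor for this family. It treats each $k\times k$ submatrix of the adjacency matrix as one symbol and applies the Krichevsky--Trofimov (KT) coder~\cite{KT}, which was designed for i.i.d.\ data. Two difficulties arise in its analysis. First, the submatrices are dependent, since they share hidden community labels. Second, the order of the entropy varies with the edge density, so an error that is negligible for dense graphs can dominate for sparse ones. The proof in~\cite{BWWW} finds the asymptotics of the entropy and shows, regime by regime, that the submatrices are asymptotically i.i.d.

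We avoid both steps by fixing the labels. The submatrices are then exactly independent, although their laws differ. We replace these laws by their pointwise maximum, at a cost per submatrix equal to the logarithm of its total mass. If $u$ is the smaller of $1/k$ and the largest edge probability, the total cost is $O(n^2u)$ bits. The entropy is $\Omega(n^2u\log(1/u))$, so the compressor is universal once $u\to0$.

{\bf Notation.} Logarithms are in base $2$, $[n]=\{1,\ldots,n\}$, $z^N=(z_1,\ldots,z_N)$, and $h$ is the binary entropy function. Order notation refers to $n\to\infty$, with constants that may depend on the model.

\subsection{Problem Setup}
{\bf Universality.} We identify a simple graph on $[n]$ with its adjacency matrix. A compressor $C$ maps these graphs injectively to binary strings, and $\ell(\cdot)$ denotes the length of a string. By a theorem of Alon and Orlitsky~\cite{AO}, every injective binary encoding $C$ of a finite random variable $A$ satisfies
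\begin{equation}\label{eq:converse}
\E[\ell(C(A))]\ge H(A)-\log(H(A)+1)-\log e.
\end{equation}
Following~\cite{BWWW}, we call $C$ \emph{universal} over a family of random graph models if each model $(A_n)$ in the family has
\[
\limsup_{n\to\infty}\frac{\E[\ell(C(A_n))]}{H(A_n)}=1.
\]

{\bf The model.} Let $\pv$ be a distribution on $[L]$ and let $\Wv\in[0,1]^{L\times L}$ be symmetric. To sample $A_n\sim\mathrm{SBM}(n,L,\pv,\Wv)$, draw labels $X_1,\ldots,X_n$ independently from $\pv$. Given the labels, join each pair $i<j$ independently with probability $W_{X_i,X_j}$. As in~\cite{BWWW}, $L$ is bounded, the entries of $\pv$ are positive constants, and $\Wv=f(n)\Qv$ with $\max_{s,t}Q_{st}=\Theta(1)$. Thus
\[
w:=\max_{s,t}W_{st}=\Theta(f(n)).
\]
Models are taken to be \emph{non-trivial}: there is a constant $\eta\in(0,1)$ such that, for all large $n$, some entry $v$ of $\Wv$ satisfies
\begin{equation}\label{eq:nontrivial}
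\eta w\le v\le 1-\eta.
\end{equation}
This is the precise form of the non-triviality convention used in~\cite{BWWW}; see Remark~\ref{rem:nontrivial}. For $0<\epsilon<1$, the families of interest are
\begin{align*}
\mathscr{P}_1(\epsilon)&:\quad f(n)=O(1),\quad f(n)=\Omega(n^{-2+\epsilon}),\\
\mathscr{P}_2(\epsilon)&:\quad f(n)=o(1),\quad\ f(n)=\Omega(n^{-2+\epsilon}).
\end{align*}

\subsection{Related literature in information theory}
The closest work is~\cite{BWWW}. The compressor and both theorems below are from that paper, and we know of no other proof of its main theorem. Compression of the SBM with known parameters was studied in~\cite{Abbe,AAV}. Bounding the entropy of a graph by conditioning on its labels is standard; see~\cite{Abbe,BWWW} for the SBM and~\cite{Janson,LM} for graphons. Delgosha and Anantharam~\cite{DA1,DA2} constructed other compressors, which meet a finer optimality criterion on classes of sparse graphs. Cerqueira and Leonardi~\cite{CL} showed that a KT mixture of entire block models comes within $O(\log n)$ of the maximum log-likelihood on every graph. That mixture is defined by a sum over all $L^n$ labelings, and it gives a different code from the one studied here.

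Our tools are classical. The total mass of the pointwise maximum of a class of laws is its \emph{Shtarkov sum}~\cite{Shtarkov}. Envelope bounds for such sums appear in~\cite{BGG}, and their behavior under unions and products is reviewed in~\cite{AJOS}. The multinomial step in Proposition~\ref{prop:coder} is the usual one from the method of types, and~\cite[Proposition~3]{BWWW} uses it for the Laplace coder. Our count of $L^{2k}$ labelings is a pointwise version of the bound $H(X^{2k})\le 2k\log L$, which~\cite{BWWW} uses in the dense regime.

\subsection{Contribution and organization}
Our contribution is the proof. Its main point is that the Shtarkov sum of a single submatrix, taken over its labels, can replace the analysis of the dependence between submatrices. Section~\ref{sec:main} recalls the compressor and states the theorems. Section~\ref{sec:ideas} derives them from two elementary propositions, which are proved in Section~\ref{sec:props}. Section~\ref{sec:compare} compares the argument with the original, and Section~\ref{sec:end} concludes.

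\section{Main Results}\label{sec:main}

\subsection{Algorithm: The Compressor $C_k$}
Let $1\le k\le n/2$, $n'=\lfloor n/k\rfloor$, and $m=2^{k^2}$. The compressor $C_k$ of~\cite{BWWW} works as follows.
\begin{itemize}
\item {\bf Submatrices.} Tile the first $n'k$ rows and columns of the adjacency matrix by $k\times k$ submatrices $\BB_{ij}$, $i,j\in[n']$, each viewed as a symbol in $[m]$. List those with $i<j$ in a sequence $\BB_\ut$ and those with $i=j$ in a sequence $\BB_\dg$, in a fixed order.

\item {\bf Probability assignment.} After $j$ symbols of a sequence, a symbol that has so far occurred $r$ times receives probability
\begin{equation}\label{eq:rule}
\frac{r+\alpha}{j+m\alpha}.
\end{equation}
Here $\alpha=1/2$ for the KT coder and $\alpha=1$ for the Laplace variant. Let $q(z^N)$ be the product of these probabilities along $z^N$.

\item {\bf Arithmetic coding.} Encode $\BB_\ut$ and then $\BB_\dg$, each by the prefix-free arithmetic code that spends $\lceil\log(1/q(z^N))\rceil+1$ bits on $z^N$. If $k=1$, omit $\BB_\dg$.

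\item {\bf Remaining edges.} Append the endpoints of each edge outside the tiled part, using $2\lceil\log n\rceil$ bits per edge.
\end{itemize}
If a graph $a$ has $N_r$ remaining edges, then
\begin{equation}\label{eq:length}
\ell(C_k(a))\le\log\frac{1}{q(\BB_\ut)q(\BB_\dg)}+4+2\lceil\log n\rceil N_r.
\end{equation}

\subsection{Performance guarantees}
Both statements hold for the KT coder and for the Laplace coder. The first is the main theorem of~\cite{BWWW}.

\begin{thm}[{\cite[Theorem~1]{BWWW}}]\label{thm:one}
Let $0<\delta<\epsilon<1$. If $k=k(n)\to\infty$ and $k\le\sqrt{\delta\log n}$, then $C_k$ is universal over $\mathscr{P}_1(\epsilon)$.
\end{thm}

\begin{thm}[{\cite[Theorem~2]{BWWW}}]\label{thm:two}
Let $0<\epsilon<1$. Then $C_1$ is universal over $\mathscr{P}_2(\epsilon)$.
\end{thm}

\begin{rem}[Non-triviality]\label{rem:nontrivial}
Condition~\eqref{eq:nontrivial} holds with $v=w$ whenever $\limsup w<1$. This covers every model with $f(n)=o(1)$. It also covers every model with $f(n)\le1$ and a fixed $\Qv$ normalized, as in~\cite{BWWW}, by $\max Q_{st}<1$. For general $f(n)=\Theta(1)$, it allows entries of $\Wv$ equal to $1$ and is equivalent to $\sum_{s,t}p_sp_th(W_{st})=\Theta(1)$, the property invoked in~\cite[proof of Lemma~1]{BWWW}. So it excludes no model handled by that proof.

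The wording in~\cite{BWWW} asks only that some entry of $\Wv$ be less than $1$. Read literally, this is too weak for Theorem~\ref{thm:one} to hold. Take $\pv=(\frac12,\frac12)$, $f(n)=2$, and $\Qv=\frac12 I_2$. The graph is a function of the labels, so $H(A_n)\le n$. For large prime $n$, vertex $n$ lies outside the tiled part, and its edges alone cost $(n-1)\lceil\log n\rceil$ bits on average.
\end{rem}

\section{Main Ideas of the Proof}\label{sec:ideas}
We state two propositions and deduce the theorems from them. The edge density and the submatrix size are combined in one parameter,
\[
u:=\min\{w,1/k\}.
\]

\subsection{A Common Weight for the Submatrices}
For $b\in[m]$, define
\begin{align*}
M_\ut(b)&=\max_{x\in[L]^n}\ \max_{i<j}\ \P(\BB_{ij}=b\mid X^n=x),\\
M_\dg(b)&=\max_{x\in[L]^n}\ \max_{i}\ \P(\BB_{ii}=b\mid X^n=x).
\end{align*}
These weights dominate the conditional laws of the submatrices, whatever the labels are. They appear only in the analysis, so they may depend on $\Wv$.

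\begin{prop}[Total weight]\label{prop:weight}
For $M\in\{M_\ut,M_\dg\}$,
\[
\sum_{b}M(b)\le\min\bigl\{L^{2k},(1+w)^{k^2}\bigr\}\le(2L)^{2k^2u}.
\]
\end{prop}

\subsection{Length Analysis for Individual Sequences}
The assignment $q$ competes with every weight function, on every sequence.

\begin{prop}[KT and Laplace assignments]\label{prop:coder}
Let $\frac12\le\alpha\le1$ and $N\ge1$. For all $M\colon[m]\to[0,\infty)$ and $z^N\in[m]^N$,
\[
\prod_{j=1}^N M(z_j)\le\Bigl(\sum_b M(b)\Bigr)^{N}(2N)^{2m}\,q(z^N).
\]
\end{prop}

\subsection{Proof of Theorems~\ref{thm:one} and~\ref{thm:two}}
\begin{proof}
For Theorem~\ref{thm:two}, put $\delta=\epsilon/2$. Under the hypotheses of either theorem, we have
\begin{equation}\label{eq:facts}
u\to0,\qquad n^2u=\Omega(n^\epsilon),\qquad m=2^{k^2}\le n^\delta
\end{equation}
for large $n$. The middle relation follows from $n^2u\ge\min\{n^2w,n\}$.

\emph{Step 1: one graph.} Fix labels $x$ and a graph $a$ for which $P(a|x):=\P(A_n=a\mid X^n=x)$ is positive. The submatrices with $i\le j$ involve disjoint sets of vertex pairs, so they are independent given the labels. Writing $\BB_{ij}$ for the submatrices of $a$, we get
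\begin{align*}
P(a|x)&\le\prod_{i<j}M_\ut(\BB_{ij})\prod_i M_\dg(\BB_{ii})\\
&\le(2L)^{2n^2u}\,n^{8m}\,q(\BB_\ut)\,q(\BB_\dg).
\end{align*}
The second line applies Propositions~\ref{prop:coder} and~\ref{prop:weight} to each of the two sequences. Their lengths $\binom{n'}2$ and $n'$ are each at most $n^2/2$, and add up to at most $n^2/k^2$. By~\eqref{eq:length},
\begin{align}
\ell(C_k(a))\le{}&\log\frac1{P(a|x)}+2n^2u\log(2L)\nonumber\\
&+8m\log n+4+2\lceil\log n\rceil N_r.\label{eq:pointwise}
\end{align}

\emph{Step 2: expectation.} Average~\eqref{eq:pointwise} over $(a,x)=(A_n,X^n)$. The first term becomes $H(A_n|X^n)\le H(A_n)$. By~\eqref{eq:facts} and $\delta<\epsilon$, we have $8m\log n+4=o(n^2u)$. At most $kn$ vertex pairs lie outside the tiled part, and $w\le ku$, so $\E[N_r]\le knw\le k^2nu$. Since $k^2\le\log n$, the last term also has mean $o(n^2u)$. Hence
\begin{equation}\label{eq:redundancy}
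\E[\ell(C_k(A_n))]\le H(A_n)+O(n^2u).
\end{equation}

\emph{Step 3: comparison with the entropy.} The entry $v$ in~\eqref{eq:nontrivial} lies in $[\eta u,1-\eta u]$. As $h$ is concave and symmetric about $1/2$, we have $h(v)\ge h(\eta u)\ge\eta u\log(1/u)$. Keeping only this entry in the sum below gives
\begin{align}
H(A_n)\ge H(A_n|X^n)&=\binom n2\sum_{s,t}p_sp_t\,h(W_{st})\nonumber\\
&=\Omega\bigl(n^2u\log(1/u)\bigr).\label{eq:entropy}
\end{align}
Combining~\eqref{eq:redundancy} and~\eqref{eq:entropy}, we obtain
\[
\frac{\E[\ell(C_k(A_n))]}{H(A_n)}\le1+O\Bigl(\frac1{\log(1/u)}\Bigr)=1+o(1).
\]
Finally, $H(A_n)\to\infty$ by~\eqref{eq:facts} and~\eqref{eq:entropy}, so the general bound~\eqref{eq:converse} shows that the ratio tends to $1$.
\end{proof}

\section{Proof of Propositions~\ref{prop:weight} and~\ref{prop:coder}}\label{sec:props}

\subsection{Total Weight}
\begin{proof}[\bf Proof of Proposition~\ref{prop:weight}]
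The conditional law of an off-diagonal submatrix is determined by its $k$ row labels and $k$ column labels, regardless of its position. That of a diagonal submatrix is determined by $k$ labels. So $M$ is the maximum of at most $L^{2k}$ probability distributions. Bounding the maximum by the sum gives $\sum_bM(b)\le L^{2k}$.

Next, the possible values of a submatrix are the edge sets on $d$ vertex pairs, where $d=k^2$ off the diagonal and $d=\binom k2$ on it. A value with $r$ edges has probability at most $w^r$ under every labeling. Hence
\[
\sum_bM(b)\le\sum_{r=0}^d\binom dr w^r\le(1+w)^{k^2}.
\]

For the last inequality of the proposition, use the first bound if $u=1/k$. If $u=w$, use the second bound and $1+w\le4^w$.
\end{proof}

\subsection{The KT and Laplace Assignments}
\begin{proof}[\bf Proof of Proposition~\ref{prop:coder}]
Let $N_b$ be the number of occurrences of $b$ in $z^N$. Grouping the numerators in~\eqref{eq:rule} by symbol gives
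\[
q(z^N)=\frac{\prod_b\alpha(\alpha+1)\cdots(\alpha+N_b-1)}{m\alpha(m\alpha+1)\cdots(m\alpha+N-1)}.
\]
Since $\alpha\ge\frac12$, the factor for $b$ is at least $\frac12(N_b-1)!$ if $N_b\ge1$, and it equals $1$ if $N_b=0$. In both cases it is at least $N_b!/(2N)$. Since $\alpha\le1$, the denominator is at most
\[
\frac{(N+m-1)!}{(m-1)!}=N!\prod_{i=1}^{m-1}\Bigl(1+\frac Ni\Bigr)\le N!\,(2N)^m.
\]
Therefore
\begin{equation}\label{eq:type}
\frac{\prod_bN_b!}{N!}\le(2N)^{2m}q(z^N).
\end{equation}
On the other hand, keeping one term of the multinomial expansion gives
\begin{equation}\label{eq:multinomial}
\frac{N!}{\prod_bN_b!}\prod_{j=1}^NM(z_j)\le\Bigl(\sum_bM(b)\Bigr)^N.
\end{equation}
The product of~\eqref{eq:type} and~\eqref{eq:multinomial} is the claim.
\end{proof}

\section{Comparison to the Original Proof}\label{sec:compare}
The proof in~\cite{BWWW} has three components.

The first finds the asymptotics of $H(A_n)$ in three ranges of $f(n)$~\cite[Proposition~1, Lemmas~1 and~2]{BWWW}. In our argument, $H(A_n|X^n)$ appears exactly, as the mean of the leading term of~\eqref{eq:pointwise}. There are no leading constants to match, so the crude bound~\eqref{eq:entropy} is enough.

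The second uses exchangeability to show that the off-diagonal submatrices are identically distributed. It then proves $H(\BB_\ut)\sim\binom{n'}2H(\BB_{12})$, separately for $f(n)=\Theta(1)$ and $f(n)=o(1)$~\cite[Proposition~2, Lemma~3]{BWWW}. We never use the unconditional law of a submatrix. All that remains of the two regimes is the minimum in Proposition~\ref{prop:weight}, which holds for each $n$. Diagonal submatrices need no separate estimate, and $f(n)$ may oscillate between the regimes.

The third bounds the expected lengths of the Laplace and KT coders on identically distributed sequences. The KT bound rests on a comparison of multinomial probabilities proved with Stirling's formula~\cite[Propositions~3 and~4, Lemma~4]{BWWW}. Because $\delta<\epsilon$, any overhead of order $m\log n$ is affordable, and the termwise estimate~\eqref{eq:type} serves both coders.

\section{Concluding Remarks}\label{sec:end}
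We have derived the universality of $C_k$ from inequality~\eqref{eq:pointwise}, which holds for each graph and each labeling. As a by-product, the redundancy bound~\eqref{eq:redundancy} remains valid for any joint distribution of the labels. We have not optimized constants, and we do not reprove the second-order results of~\cite{BWWW} on minimax redundancy and Bordenave--Caputo entropy.

\end{document}
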